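\documentclass[pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Ground states and phase transitions of binary bosonic gases in the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary Bose gas in the three-dimensional potential $-V_0r^{-2}$ is known, from numerical and approximate solutions of the Gross-Pitaevskii equations, to escape the quantum collapse. We give a rigorous theory of its ground state (GS), based on a renormalized energy and free of symmetry assumptions. For relative inter-species coupling $\gamma>-1$ and arbitrary populations, a GS exists if and only if $\gamma\le1$ or $V_0>1/8$. The set of GSs is orbitally stable, and at $V_0>1/8$ it is the limit of the usual GSs of softened potentials, for any shape of the core. The miscible GS is unique and real-analytic in all parameters, so the weak phase transition proposed at $V_0=1/2$ leaves no singularity in its energy, density or radius. A true transition, of infinite order, occurs in the immiscible gas at $V_0=1/8$, where the binding energy of the outer species scales as $\exp(-4\pi/\sqrt{8V_0-1})$. At large $V_0$, the immiscible GS breaks the spherical symmetry whenever the minority fraction is below $1-17/(7\sqrt7)\approx0.082$. Existence, uniqueness, stability and analyticity are also proved for mutually attracting species of which only one feels the potential.
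\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in the three-dimensional (3D) potential $-V_0r^{-2}$ falls onto the center if $V_0>1/8$ \cite{LL}. Sakaguchi and Malomed found that the cubic repulsive term of the Gross-Pitaevskii equation (GPE) replaces this collapse by a normalizable state with density $\sim r^{-2}$ near the center \cite{SM11}. In Ref.~\cite{SM13} they treated a binary gas with relative inter-species coupling $\gamma$. Using numerics, asymptotic expansions and the Thomas-Fermi (TF) approximation, they obtained spherically symmetric miscible ($\gamma<1$) and core-shell ($\gamma>1$) states, and identified them as ground states (GSs). They proposed a weak phase transition at $V_0=1/2$, visible in the radius of the cloud. A second transition, at $V_0=(1+\gamma)/[2(1-\gamma)]$, was suggested and left open.

Later work addressed the many-body problem, in which the gas is metastable \cite{AM}, as well as the Lee-Huang-Yang correction, vortex modes and other singular potentials \cite{review,SM26}. In these accounts, the existence and stability of the GPE states rest on numerical evidence. Softened potentials were studied recently in 2D, where the cubic term does not stop the collapse \cite{LN}. On the mathematical side, singular solutions have been classified for a single stationary equation without a norm constraint \cite{GV,CF}. Rigorous GS theories are available for focusing equations with $V_0\le1/8$ \cite{MNN}, and for a defocusing equation with a point interaction \cite{FOR}. These results do not cover the present system, whose usual energy is unbounded below at $V_0>1/8$.

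The aim of this work is to define the GS of the binary gas variationally, and to establish its properties for all $V_0>0$, $\gamma>-1$ and all norms. We find the exact existence region, and prove stability and independence of the short-distance cutoff. We then show that the miscible GS is analytic at both proposed transition points. In the immiscible gas we prove two effects not reported in Refs.~\cite{SM13,review}: an unbinding transition and the loss of spherical symmetry.

Several tools are borrowed. We use the factorization of Lassoued and Mironescu \cite{LM}, the stability argument of Cazenave and Lions \cite{CL}, and the sharp-interface method \cite{Modica}. Symmetry breaking driven by interface tension is known for harmonically trapped mixtures \cite{SC,AR,GR,GM}, and our proof follows the strategy of Refs.~\cite{AR,GR}. The exponential law for \emph{linear} levels near $V_0=1/8$, and its analogy with the Berezinskii-Kosterlitz-Thouless (BKT) transition, are discussed in Ref.~\cite{Kaplan}.

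Section II introduces the energy and gives the general results. Section III deals with the miscible and immiscible states and with the phase transitions. The mixture with one attracted species is treated in Section IV, and Section V concludes.

\section{The model and its general properties}

\subsection{The renormalized energy}

Let $\phi_j$, $j=1,2$, be the two wave functions, and put $k=3-j$. In terms of $u_j=r\phi_j$, the GPEs of Ref.~\cite{SM13} read, at $r>0$,
\begin{equation}
i\partial_tu_j=-\tfrac12\mathcal Lu_j+r^{-2}\left(|u_j|^2+\gamma|u_k|^2-V_0\right)u_j,\qquad
\mathcal L=\partial_r^2+r^{-2}\Delta_{S^2}.
\label{GP}
\end{equation}
We use the measure $d\nu=d^3x/r^2=dr\,d\Omega$, so that the norms are $\|u_j\|^2=\int|u_j|^2d\nu=\int|\phi_j|^2d^3x$. Equations (\ref{GP}) are generated by the Hamiltonian
\begin{equation}
E[u]=\int\left[\tfrac12|\nabla u|^2+r^{-2}W(u)\right]d\nu,\qquad
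W=\tfrac12\left(|u_1|^4+|u_2|^4\right)+\gamma|u_1u_2|^2-V_0|u|^2+W_0,
\label{E}
\end{equation}
where $u=(u_1,u_2)$ and the constant $W_0>0$ is fixed by $\min W=0$. Explicitly,
\begin{eqnarray}
W&=&\tfrac12\sum_j\left(|u_j|^2-a^2\right)^2+\gamma\left(|u_1|^2-a^2\right)\left(|u_2|^2-a^2\right),\quad a^2=\frac{V_0}{1+\gamma},\qquad|\gamma|<1,\label{Wm}\\
W&=&\tfrac12\left(|u|^2-V_0\right)^2+(\gamma-1)|u_1u_2|^2,\qquad\gamma\ge1.\label{Wi}
\end{eqnarray}
Thus $E\ge0$. Section II\,D shows that $E$ is the finite part of the usual GP energy.

We call $u\in H^1_{\rm loc}(\mathbb R^3\setminus\{0\};\mathbb C^2)$ \emph{admissible} if its norms and $E$ are finite. Given $N_1,N_2>0$, let $E_g$ be the infimum of $E$ at $\|u_j\|^2=N_j$. A \emph{GS} is a minimizer. The trial function $u^{(0)}(1-r/R)_+$, with $W(u^{(0)})=0$ and small $R$, has finite energy and small norms. The dilation $u(x/\lambda)$ multiplies the norms by $\lambda$ and divides $E$ by $\lambda$.

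Norm can be added far away at negligible cost. Indeed, cutting $u$ off at $r\sim R$ changes $E$ by $o(1)$ as $R\to\infty$, because $W(\theta u)\le C[1+W(u)]$ for $0\le\theta\le1$. A bump of fixed norm, placed at distance $R'\gg R$ with width $\sim R'$, then costs $O(R'^{-2})$. Hence $E_g$ is finite, and equals the infimum of the \emph{relaxed problem}, in which $\|u_j\|^2\le N_j$.

The relaxed problem always has a minimizer. A minimizing sequence is bounded in $H^1_{\rm loc}(\mathbb R^3\setminus\{0\})$, and the norms and both terms of $E$ are lower semicontinuous under local weak convergence. Replacing $u_j$ by $|u_j|$ does not raise $E$, so we may take $u_j\ge0$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $u$ be a nonnegative relaxed minimizer.}

(a) \emph{It is bounded, smooth at $r>0$, and tends to zero uniformly as $r\to\infty$.}

(b) \emph{Either $u_j\equiv0$, or $u_j>0$, $\|u_j\|^2=N_j$, and}
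\begin{equation}
\mu_ju_j=-\tfrac12\mathcal Lu_j+r^{-2}\left(u_j^2+\gamma u_k^2-V_0\right)u_j,\qquad\mu_j<0,\qquad u_j\le Ce^{-\sqrt{|\mu_j|}\,r}.
\label{stat}
\end{equation}

(c) \emph{If $\gamma\ne1$, then $u$ tends uniformly to one zero of $W$ as $r\to0$. At fixed $\gamma,N_1,N_2$, the rate is uniform over minimizers and over $V_0$ in compact subsets of $(0,\infty)$.}

\medskip\noindent\emph{Proof.} Let $\kappa=\min\{1,(1+\gamma)/2\}$. The quartic part of $W$ is at least $\kappa|u|^4/2$, so $W$ strictly increases along rays where $|u|^2>V_0/\kappa$. Projecting $u$ onto the ball $|u|^2\le V_0/\kappa$ raises neither the norms nor $|\nabla u|$. Hence a minimizer takes its values in this ball.

Compactly supported variations give the equation in (\ref{stat}) with $\mu_j\le0$, and with $\mu_j=0$ if $\|u_j\|^2<N_j$. Elliptic regularity gives smoothness, and the strong maximum principle gives $u_j>0$ or $u_j\equiv0$. In the variable $\ell=\ln r$ the equation is
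\begin{equation}
\left(\partial_\ell^2-\partial_\ell+\Delta_{S^2}\right)u_j=2\left(u_j^2+\gamma u_k^2-V_0+|\mu_j|r^2\right)u_j .
\label{cyl}
\end{equation}
Its right-hand side is at least $-Cu_j$. The local maximum estimate for subsolutions (Theorem 9.20 of Ref.~\cite{GT}) bounds $u_j^2$ by its integral over $|\ell'-\ell|<1$, so that
\begin{equation}
u_j^2\le CN_j/r .
\label{decay}
\end{equation}
This proves (a).

Suppose that $u_j>0$ and $\mu_j=0$. By (a) and $V_0>0$, the spherical mean of $u_j$ is concave at large $r$. A positive concave function on a half-line cannot tend to zero. Hence $\mu_j<0$, and the constraint is saturated. Next, $\mathcal Lu_j\ge|\mu_j|u_j$ at $r\ge C/\sqrt{|\mu_j|}$, and comparison with an exponential gives the bound in (\ref{stat}). This proves (b). Integrating the bound gives $|\mu_j|\le C/N_j^2$.

The right-hand side of Eq.~(\ref{cyl}) is therefore bounded at $\ell<0$. By interior gradient estimates, $u$ is uniformly Lipschitz in $(\ell,\Omega)$ at $\ell<-1$. Since $\int_{\ell<T}W\,d\ell\,d\Omega\le e^TE_g$, it follows that $W(u)\to0$ uniformly as $\ell\to-\infty$. For $\gamma\ne1$ the nonnegative zeros of $W$ are isolated, and the half-cylinder is connected. This proves (c), all constants being locally uniform in $V_0$. $\square$

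\medskip
At $\gamma>1$ the zeros are $(\sqrt{V_0},0)$ and $(0,\sqrt{V_0})$, so one species occupies the whole vicinity of the center. In particular, two hemispheres, which were sought without success in Ref.~\cite{SM13}, can never form a GS.

\subsection{Existence of the ground state}

\noindent\textbf{Theorem 1.} \emph{Let $V_0,N_1,N_2>0$ and $\gamma>-1$. A GS exists if and only if $\gamma\le1$ or $V_0>1/8$. In that case every relaxed minimizer is a GS.}

\medskip\noindent\emph{Proof.} By Lemma 1(b), the question is whether both components of a relaxed minimizer are nonzero. At least one is, because $W(0)>0$. For $|\gamma|<1$ both are, by Lemma 1(c). For $\gamma=1$, suppose that $u_2\equiv0$. A small rotation in the $(u_1,u_2)$ plane preserves $E$ and gives a minimizer that violates Lemma 1(b).

Let $\gamma>1$. If $f$ vanishes at $r=0$, then
\begin{equation}
E[(u_1,f)]-E[(u_1,0)]=\int\left[\tfrac12|\nabla f|^2+r^{-2}\left(\gamma u_1^2+\tfrac12f^2-V_0\right)f^2\right]d\nu .
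\label{add}
\end{equation}
By Lemma 1(c) we may label the species so that $u_2\to0$ at the center. Hardy's inequality on each ray gives $\int|\partial_ru_2|^2dr\ge\frac14\int r^{-2}u_2^2dr$. If $V_0\le1/8$, expression (\ref{add}) with $f=u_2$ is therefore positive unless $u_2\equiv0$. So every relaxed minimizer has an empty component, and there is no GS.

If $V_0>1/8$, put $\sigma=\sqrt{2V_0-1/4}$, take $0<\sigma'<\sigma$, and define
\begin{equation}
f=A\sqrt r\,\sin\left[\sigma'\ln(r/R)\right]\quad\text{at }R<r<Re^{\pi/\sigma'},\qquad f=0\text{ elsewhere}.
\label{f}
\end{equation}
On its support $-f''=(\frac14+\sigma'^2)f/r^2$, whence
\begin{equation}
\int\left(\tfrac12f'^2-V_0r^{-2}f^2\right)dr=-\tfrac12\left(\sigma^2-\sigma'^2\right)\int r^{-2}f^2dr=-\frac{\pi A^2}{4\sigma'}\left(\sigma^2-\sigma'^2\right).
\label{neg}
\end{equation}
Since $u_1\to0$ at infinity, expression (\ref{add}) is negative for large $R$ and small $A$. Hence $u_2\equiv0$ is impossible. $\square$

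\subsection{Stability}

We measure distances by $\|u-v\|+\|\nabla(u-v)\|$.

\medskip\noindent\textbf{Theorem 2.} \emph{Each admissible initial state gives rise to a global weak solution of Eqs.~(\ref{GP}) that conserves both norms and obeys $E[u(t)]\le E[u(0)]$. Suppose that a GS exists. For each $\delta>0$ there is $\delta'>0$ such that every solution of this kind with $|\|u_j(0)\|^2-N_j|<\delta'$ and $E[u(0)]<E_g+\delta'$ stays within distance $\delta$ of the set of GSs at all times.}

\medskip\noindent\emph{Proof.} On the shell $1/n<r<n$, project Eqs.~(\ref{GP}) onto finitely many Neumann eigenfunctions of $\mathcal L$. This Galerkin system conserves the norms and the energy of the shell. Its solutions are bounded in $H^1$, with time derivatives bounded in the dual space. By Rellich's and the Arzel\`a-Ascoli theorems, they converge along a subsequence to a weak solution on the shell, with conserved norms and energy at most $E[u(0)]$. The same compactness, applied locally, permits the limit $n\to\infty$.

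No norm is lost in this limit. The norm inside $r<\lambda$ is $O(\lambda)$, by the 1D Sobolev inequality on rays. For a smooth cutoff $\zeta$ that vanishes at $r<R$ and equals $1$ at $r>2R$, the continuity equation gives $|\frac d{dt}\int\zeta|u_j|^2d\nu|\le C/R$. This proves the first statement.

Now take any sequence of states with norms tending to $N_j$ and $\limsup E\le E_g$. A subsequence converges weakly to a relaxed minimizer, which is a GS by Theorem 1. The norms converge to those of the limit. So does $\|\nabla u\|$, since the two terms of $E$ are lower semicontinuous and their sum converges. The convergence is therefore strong. If the second statement failed, states $u(t)$ at distance $\geq\delta$ from the GSs would form such a sequence, a contradiction. $\square$

\subsection{Independence of the cutoff}

Let $U(r)$ be any bounded potential with $U\ge-V_0r^{-2}$, and $U=-V_0r^{-2}$ at $r\ge1$. The usual GP energy with a core of size $\varepsilon$ is
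\begin{equation}
H_\varepsilon[\phi]=\int\left[\tfrac12|\nabla\phi|^2+\varepsilon^{-2}U(r/\varepsilon)|\phi|^2+\tfrac12\left(|\phi_1|^4+|\phi_2|^4\right)+\gamma|\phi_1\phi_2|^2\right]d^3x,\qquad\phi\in H^1(\mathbb R^3;\mathbb C^2).
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Let $V_0>1/8$ and $\gamma>-1$. At fixed norms $N_j$,}
\begin{equation}
\inf H_\varepsilon=-C_U/\varepsilon+E_g+o(1),\qquad\varepsilon\to0,
\label{inf}
\end{equation}
\emph{where $C_U>0$ does not depend on $N_j$. States with these norms and energy $\inf H_\varepsilon+o(1)$ converge in $L^2(\mathbb R^3)$, along subsequences, to $u/r$, where $u$ is a GS.}

\medskip\noindent\emph{Proof.} Consider the equation $-\frac12\nabla^2\psi+U\psi+V_0\psi^3=0$. The function $\min\{C,1/r\}$ with large $C$ is a supersolution. By Eq.~(\ref{f}), $f/r$ with $R=1$ and small $A$ is a subsolution. Monotone iteration on growing balls yields a positive, bounded, radial solution with $\beta\equiv r\psi\le1$. At $r\ge1$,
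\[
\beta''=2V_0r^{-2}(\beta^2-1)\beta\le0,
\]
so $\beta$ increases to a limit. The limit is $1$, as otherwise $\beta'\ge c/r$ and $\beta$ would be unbounded. Concavity also gives $\psi'/\psi=O(1/r)$.

Put $\beta_\varepsilon=\beta(r/\varepsilon)$ and $\phi=\beta_\varepsilon u/r$. Integration by parts, using the equation for $\psi$, gives the exact relation
\begin{equation}
H_\varepsilon[\phi]=-\frac{W_0}{\varepsilon}\int\psi^4d^3x+\int\left[\tfrac12\beta_\varepsilon^2|\nabla u|^2+\beta_\varepsilon^4r^{-2}W(u)\right]d\nu,
\label{exact}
\end{equation}
which defines $C_U$. Insert a GS for $u$, use $\beta_\varepsilon\le1$, and put the missing norm far away. This gives the upper bound in Eq.~(\ref{inf}).

Conversely, $\beta_\varepsilon\to1$ locally uniformly at $r>0$. For almost minimizing states, the functions $u$ thus have a local weak limit with norms at most $N_j$. Its energy does not exceed the lower limit of the last integral in Eq.~(\ref{exact}). It is therefore a relaxed minimizer, which proves Eq.~(\ref{inf}). By Theorem 1 its norms equal $N_j$, so the convergence of $\phi$ is strong. $\square$

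\medskip
At $V_0\le1/8$, Hardy's inequality gives $H_\varepsilon>0$ for $\phi\neq0$, and these softened potentials bind nothing. The singular miscible GS exists there too, but it cannot be obtained merely by softening the potential.

\section{Exact results for trapped binary modes}

\subsection{Miscible ground states}

\noindent\textbf{Theorem 4.} \emph{For $|\gamma|<1$ the GS is unique up to two constant phases, and spherically symmetric. Every positive radial admissible solution $\chi=(\chi_1,\chi_2)$ of the equation in (\ref{stat}), with $\mu_j<0$, is the GS for its norms.}

\medskip\noindent\emph{Proof.} The energy is strictly convex in the densities $u_j^2$, because $|\nabla\sqrt\rho|^2$ is convex in $\rho$ and the quadratic form (\ref{Wm}) is positive definite. The nonnegative GS is therefore unique, hence radial.

Now let $\chi$ be any solution as in the statement, and let $u$ be admissible. Put $\xi_j=|u_j|^2-\chi_j^2$ and $G[u]=E[u]-\sum_j\mu_j\|u_j\|^2$. We claim that
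\begin{equation}
G[u]-G[\chi]=\frac12\int\Big[\sum_j\chi_j^2\left|\nabla(u_j/\chi_j)\right|^2+r^{-2}\left(\xi_1^2+\xi_2^2+2\gamma\xi_1\xi_2\right)\Big]d\nu .
\label{id}
\end{equation}
To see this, start from the pointwise identity
\[
|\nabla u_j|^2-\chi_j'^2=\chi_j^2|\nabla(u_j/\chi_j)|^2+\chi_j'\,\partial_r(\xi_j/\chi_j),
\]
and integrate its last term by parts. By Eq.~(\ref{stat}), the result cancels the terms of $G$ that are linear in $\xi_j$. The boundary terms are $\chi_j'\bar\xi_j/\chi_j$, where the bar denotes the angular integral.

At the center $\chi_j\to a>0$, and $\int\sum_j|\chi_j'\bar\xi_j|\,dr/r<\infty$ by the Cauchy-Schwarz inequality. At infinity $\chi_j''=q_j\chi_j$ with $q_j\to2|\mu_j|$, so $\chi_j'/\chi_j$ is bounded, while $\bar\xi_j$ is integrable. The boundary terms thus vanish along suitable sequences $r\to0$ and $r\to\infty$.

The right-hand side of Eq.~(\ref{id}) is nonnegative, and vanishes only if each $u_j/\chi_j$ is a constant phase factor. $\square$

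\medskip
At $\gamma=0$ the species decouple. This defines the one-component GS $\eta(r)$ of norm $N$, with chemical potential $\mu<0$. By scaling, its energy is $K(V_0)/N$. For $\gamma\ge1$, the same integration by parts, with $u=\eta v$ and $\xi=|u|^2-\eta^2$, gives
\begin{equation}
E[u]-\mu\left(\|u\|^2-N\right)=\frac KN+\int\left[\tfrac12\eta^2|\nabla v|^2+r^{-2}\eta^4w(v)\right]d\nu,\qquad
w=\tfrac12\left(|v|^2-1\right)^2+(\gamma-1)|v_1v_2|^2 .
\label{id2}
\end{equation}
In particular, at $\gamma=1$ the GS is $u_j=\sqrt{N_j/N}\,\eta$ with $N=N_1+N_2$, again unique up to phases.

\subsection{Immiscible ground states}

The immiscible states reported in Ref.~\cite{SM13} are concentric. The GS need not be.

\medskip\noindent\textbf{Theorem 5.} \emph{Fix $\gamma>1$ and a minority fraction}
\begin{equation}
0<\Lambda\equiv\frac{N_2}{N_1+N_2}<\Lambda_*=1-\frac{17}{7\sqrt7}\approx0.082 .
\label{Lam}
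\end{equation}
\emph{For all sufficiently large $V_0$, no GS has spherically symmetric densities.}

\medskip\noindent\emph{Proof.} \emph{The TF limit.} Take $\eta$ of norm $N=N_1+N_2$, and use a dilation to set $\mu=-V_0$. Write $\eta=\sqrt{V_0}\,g$, $h=(2V_0)^{-1/2}$ and $g_0^2=(1-r^2)_+$. By Eq.~(\ref{id2}) with $u_2=0$, the function $g$ minimizes $E-\mu\|u\|^2$ without constraints. Up to a factor and an additive constant, this functional is
\begin{equation}
\int_0^\infty\left[h^2g'^2+\frac{(g^2-g_0^2)^2}{2r^2}+\left(1-r^{-2}\right)_+g^2\right]dr .
\end{equation}
The trial function $g_0$, replaced by its linear interpolation on $1-h<r<1$, bounds it by $Ch^2|\ln h|$. Also, $g$ is uniformly bounded, as in Lemma 1. So $g^2-g_0^2$ and its derivative have $L^2(0,1)$ norms $O(h|\ln h|^{1/2})$ and $O(|\ln h|^{1/2})$, respectively. Hence $g^2\to g_0^2$ uniformly on $[0,1]$ as $h\to0$. The same bound gives $\int_1^\infty g^2dr\to0$.

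Put $\rho_h=g^2/r^2$ and $\rho=g_0^2/r^2$. By Eq.~(\ref{id2}), a GS minimizes
\begin{equation}
F_h[v]=\int\left[h\rho_h|\nabla v|^2+h^{-1}\rho_h^2\,w(v)\right]d^3x
\end{equation}
under the condition that $\int\rho_h|v_j|^2d^3x\big/\int\rho_hd^3x$ equals $1-\Lambda$ for $j=1$ and $\Lambda$ for $j=2$. Define the interface tension
\[
\tau=2\inf\int\sqrt{w(q)}\,|dq|>0,
\]
where $q$ runs over Lipschitz paths from $(1,0)$ to $(0,1)$ in the positive quadrant. The ball of radius $r\le1$ holds the fraction $m(r)=(3r-r^3)/2$ of the TF norm. Fix $s$ by $m(s)=1-\Lambda$. Since $m(2/\sqrt7)=17/(7\sqrt7)$, condition (\ref{Lam}) means that $4/7<s^2<1$. For a surface $\Sigma$, let $P(\Sigma)=\int_\Sigma\rho^{3/2}dS$. For centered spheres this is the decreasing function
\[
P(r)=4\pi(1-r^2)^{3/2}/r .
\]

\emph{Lower bound for symmetric states.} Consider radial $v\ge0$ that satisfy the constraints, with $F_h$ bounded as $h\to0$. Take $s<s'<1$, and $\lambda>0$ with $m(s')-m(\lambda)>1-\Lambda$. On $I=[\lambda,s']$ we have $w(v)\to0$ in $L^1$. Suppose that, along a subsequence, $v$ stayed away from one zero of $w$ on $I$. It would then converge in measure to the other zero. By Fatou's lemma, one species would hold more than the fraction $1-\Lambda$ of the norm, which is impossible.

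So the path $v(I)$ comes arbitrarily close to both zeros, and
\[
F_h\ge4\pi\int_I2\rho_h^{3/2}\sqrt{w(v)}\,|v'|\,r^2dr\ge\tau P(s')-o(1).
\]
Letting $s'\to s$, we obtain
\begin{equation}
\liminf F_h\ge\tau P(s).
\label{low}
\end{equation}

\emph{A displaced core.} Shift the sphere of radius $s$ by a small distance $d$. The mean of $p=\rho^{3/2}$ over it changes by $(d^2/6)\nabla^2p(s)$, and the enclosed TF norm changes by $(d^2/6)4\pi s^2\rho'(s)$, up to $O(d^4)$. The norm is restored by changing the radius by $-d^2\rho'/(6\rho)+O(d^4)$. We have
\[
(s^2p')'=\frac{6-3s^2}{s^3\sqrt{1-s^2}},\qquad(s^2p)'=-\frac{(1+2s^2)\sqrt{1-s^2}}{s^2},\qquad\frac{\rho'}{\rho}=-\frac2{s(1-s^2)} .
\]
The resulting sphere $\Sigma$ therefore obeys
\begin{equation}
P(\Sigma)-P(s)=\frac{2\pi d^2}3\left[(s^2p')'-(s^2p)'\frac{\rho'}\rho\right]+O(d^4)=\frac{2\pi d^2}3\,\frac{4-7s^2}{s^3\sqrt{1-s^2}}+O(d^4).
\label{shift}
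\end{equation}
Fix a small $d$ for which this is negative and $\Sigma$ lies in $0<r<1$.

\emph{Upper bound.} Given $\delta>0$, parametrize a nearly optimal path $q(y)$ by $|q'|=\sqrt{w+\delta'}$ with small $\delta'$, and extend it by constants. This gives a profile that equals $(1,0)$ at $y<-T$ and $(0,1)$ at $y>T$, with $\int[|q'|^2+w(q)]dy\le\tau+\delta$.

Adjust the radius of $\Sigma$ by $o(1)$, so that it encloses exactly the fraction $1-\Lambda$ of $\int\rho_hd^3x$. Let $D$ be the signed distance to $\Sigma$, positive outside. Set $v=q(\sqrt\rho\,D/h)$ near $\Sigma$, and continue it by the two constant values. Integration in normal coordinates gives $F_h\le(\tau+\delta)P(\Sigma)+o(1)$.

The two constraints are violated by $O(h)$. To restore them, multiply $v_j$ by $1+c_j\zeta_j$ with $c_j=O(h)$. Here $\zeta_j$ is a fixed bump in the region of species $j$, supported in $0<r<1$ away from $\Sigma$. This costs $O(h)$. For small $\delta$ we conclude that $\limsup\min F_h<\tau P(s)$. A sequence of GSs with radial densities would contradict Eq.~(\ref{low}). $\square$

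\medskip
For equal norms $s^2<4/7$, and expression (\ref{shift}) is positive. This agrees with the concentric balanced states found in Ref.~\cite{SM13}. In a harmonic trap, by contrast, the symmetry is broken in the balanced mixture \cite{GR}.

\subsection{The phase transitions}

We first examine the two transition points proposed for the miscible gas.

\medskip\noindent\textbf{Theorem 6.} \emph{Throughout the region $V_0>0$, $|\gamma|<1$, $N_j>0$, the following are real-analytic functions of $(V_0,\gamma,N_1,N_2)$: the energy $E_g$, the chemical potentials $\mu_j$, the values $\chi_j(r)$ at each $r\ge0$, and all moments $\int r^n\chi_j^2dr$ with $n>-1$.}

\medskip\noindent\emph{Proof.} Write $\chi_j=ae^{-r}+z_j$ with $z_j\in H_0^1(0,\infty)$. The stationary problem is
\begin{equation}
-\tfrac12\chi_j''+r^{-2}\left[(\chi_j^2-a^2)+\gamma(\chi_k^2-a^2)\right]\chi_j-\mu_j\chi_j=0,\qquad4\pi\int\chi_j^2dr=N_j .
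\label{sys}
\end{equation}
Recall that $H_0^1\subset L^\infty$. By Hardy's inequality, division by $r$ is bounded from $H_0^1$ to $L^2$, and from $L^2$ to $H^{-1}$. The left-hand sides of Eqs.~(\ref{sys}) thus define a continuous polynomial map of $(z,\mu)\in(H_0^1)^2\times\mathbb R^2$ into $(H^{-1})^2\times\mathbb R^2$. Its coefficients are analytic in the parameters. The energy is likewise a continuous polynomial in $z$.

At the GS, the linearization $\mathcal A$ of the differential equations with respect to $z$ has the quadratic form
\begin{equation}
\langle f,\mathcal Af\rangle=\sum_j\int\left[\tfrac12f_j'^2+\left(\frac{\chi_j^2+\gamma\chi_k^2-V_0}{r^2}-\mu_j\right)f_j^2\right]dr+2\int\frac{\chi_1^2f_1^2+\chi_2^2f_2^2+2\gamma\chi_1\chi_2f_1f_2}{r^2}\,dr .
\end{equation}
For compactly supported $f$, the first sum equals $\frac12\sum_j\int\chi_j^2[(f_j/\chi_j)']^2dr$. By density it is nonnegative on $(H_0^1)^2$. Therefore
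\[
\langle f,\mathcal Af\rangle\ge2(1-|\gamma|)\sum_j\int r^{-2}\chi_j^2f_j^2dr .
\]
Since $\chi_j$ is bounded below on $[0,R]$, this controls $\int_0^Rr^{-2}f_j^2dr$ for every $R$. We also have
\[
\langle f,\mathcal Af\rangle\ge\sum_j\int\left(\tfrac12f_j'^2+|\mu_j|f_j^2-Cr^{-2}f_j^2\right)dr .
\]
Choosing $R$ with $C/R^2<\min_j|\mu_j|/2$ shows that $\mathcal A$ is coercive on $(H_0^1)^2$.

The full linearization in $(z,\mu)$ is then invertible. Indeed, its Schur complement is proportional to the Gram matrix of $(\chi_1,0)$ and $(0,\chi_2)$ with respect to $\mathcal A^{-1}$. The analytic implicit function theorem \cite{BT} gives a local branch of solutions, analytic in the parameters.

Nearby solutions on this branch are positive on $[0,R]$, by uniform closeness to $\chi$. They are positive at $r>R$ by the maximum principle, because for large $R$ the equation there is $\chi_j''=q_j\chi_j$ with $q_j>0$. By Theorem 4 they are the GSs. This proves the claim for $E_g$, $\mu_j$ and $\chi_j(r)$.

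For the moments, replace $z_j$ by $e^{-\alpha r}z_j$ and multiply the differential equations by $e^{\alpha r}$. For small $\alpha>0$ the GS still has $z_j\in H_0^1$, as $\chi_j$ and $\chi_j'$ decay exponentially. The map remains polynomial, and its linearization changes by $O(\alpha)$ in operator norm. The argument thus applies in this weighted space, on which each moment is a continuous quadratic polynomial. $\square$

\medskip
It follows that $\langle r^2\rangle$ has no kink, and no singularity of any order, at $V_0=1/2$ or at $V_0=(1+\gamma)/[2(1-\gamma)]$. The change of slope reported in Ref.~\cite{SM13} is the curvature of an analytic function.

The poles found in Ref.~\cite{SM13} have a simple origin. Linearization about $\chi_j=a$ gives corrections $r^{p_\pm}$, with
\begin{equation}
p_+(p_+-1)=4V_0,\qquad p_-(p_--1)=4V_0\,\frac{1-\gamma}{1+\gamma}.
\end{equation}
The two points are those at which $p_\pm=2$, so that $r^{p_\pm}$ resonates with the term $r^2$ driven by $\mu_j$. The leading power does change at such a crossing. However, the combination $(r^p-r^2)/(p-2)$ is an entire function of $p$, although each of its two terms has a pole.

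A true singularity occurs in the immiscible gas. Let $N_1\ge N_2$, and define the binding energy of the second species as
\begin{equation}
B=K(V_0)/N_1-E_g .
\end{equation}
Here $K$ is analytic, by Theorem 6 with $\gamma=0$.

\medskip\noindent\textbf{Theorem 7.} \emph{Fix $\gamma>1$ and $N_1\ge N_2>0$. Then $B=0$ at $V_0\le1/8$. There are constants $c,C>0$ such that, for $V_0>1/8$ close enough to $1/8$,}
\begin{equation}
c\,\exp\left(-\frac{4\pi}{\sqrt{8V_0-1}}\right)\le B\le C\exp\left(-\frac{4\pi}{\sqrt{8V_0-1}}\right).
\label{BKT}
\end{equation}

\noindent\emph{Proof.} At $V_0\le1/8$ a relaxed minimizer has one component, so $E_g=K/N_1$. At $V_0>1/8$, the exponential in Eq.~(\ref{BKT}) is $e^{-2\pi/\sigma}$.

For the lower bound, take the trial state $(\eta,f)$, where $\eta$ has norm $N_1$ and $f$ is given by Eq.~(\ref{f}) with $R=1$. Put $n_j=N_j/4\pi$ and choose
\[
M=4(\gamma n_1+2),\qquad\frac\pi{\sigma'}=\frac\pi\sigma+M,\qquad L=e^{\pi/\sigma'},\qquad b\equiv A^2\sigma^2=\frac{4n_2}{L^2}.
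\]
Since $\sigma-\sigma'=M\sigma\sigma'/\pi$, expression (\ref{neg}) is at most $-Mb/4$. Using $f^2\le b\,r\min\{\ln^2r,\ln^2(L/r)\}$, and $\ln^2r\le r$ at $r\ge1$, we find
\[
\int f^2dr\le\frac{bL^2}4=n_2,\qquad\int\frac{\eta^2f^2}{r^2}dr\le bn_1,\qquad\frac12\int\frac{f^4}{r^2}dr\le12b^2L .
\]
The trial state is thus allowed in the relaxed problem. For small $\sigma$, Eq.~(\ref{add}) gives
\[
B\ge4\pi b\,(2-48n_2/L)\ge4\pi b=4N_2e^{-2M}e^{-2\pi/\sigma}.
\]

For the upper bound, take a nonnegative GS. Let $u_c$ be the component that fills the center, and $f$ the other one. By Lemma 1(c), $\gamma u_c^2\ge V_0$ at $r<r_0$, with $r_0>0$ independent of $V_0$ near $1/8$. The energy of $u_c$ alone is at least $K/N_1$. Equation (\ref{add}) then gives, for any $L'>r_0$,
\begin{equation}
-B\ge\int\left[\tfrac12|\partial_rf|^2-V_0r^{-2}\mathbf 1_{r_0<r<L'}f^2\right]d\nu-\frac{V_0N_1}{L'^2}.
\label{up}
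\end{equation}
Choose $\theta=\arctan2\sigma$ and $L'=r_0e^{(\pi-2\theta)/\sigma}\ge r_0e^{\pi/\sigma-4}$. Define $y(r)$ by
\[
y=r\ \text{ at }r<r_0,\qquad y\propto\sqrt r\,\sin\left[\sigma\ln(r/r_0)+\theta\right]\ \text{ at }r_0<r<L',\qquad y=\text{const}\ \text{ at }r>L' .
\]
The logarithmic derivatives match at both junctions. So $y$ is a positive $C^1$ zero mode of the operator in the integral in Eq.~(\ref{up}). For $f$ compactly supported on a ray, the integral equals $\frac12\int y^2[(f/y)']^2dr$. By density it is nonnegative for all $f\in H_0^1$. Hence $B\le V_0N_1e^8r_0^{-2}e^{-2\pi/\sigma}$. $\square$

\medskip
Thus $E_g$ has an essential singularity of the BKT type at $V_0=1/8$. The threshold of the linear collapse survives in the nonlinear immiscible gas as the point at which the outer species unbinds.

\section{The mixture with one attracted species}

Reference \cite{SM13} also considered the case in which the potential acts on the first species only, with $-1<\gamma<0$. Then $W$ has the form (\ref{Wm}), with $a^2$ replaced in the two components by
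\begin{equation}
a_1^2=\frac{V_0}{1-\gamma^2},\qquad a_2^2=|\gamma|a_1^2 .
\end{equation}

\noindent\textbf{Theorem 8.} \emph{For this system a GS exists for all $V_0,N_1,N_2>0$ and $-1<\gamma<0$. The conclusions of Theorems 2, 4 and 6 hold in this parameter region.}

\medskip\noindent\emph{Proof.} The earlier proofs for $|\gamma|<1$ use the positive definiteness of the form (\ref{Wm}) and $a_j>0$, which still hold. The only step that needs the potential to act on the second species is the exclusion of $\mu_2=0$ in Lemma 1(b).

Suppose that $u_2>0$ and $\mu_2=0$. Since $\gamma<0$, Eq.~(\ref{decay}) gives $\mathcal Lu_2\le2r^{-2}u_2^3\le Cr^{-3}u_2$. The spherical mean $y$ of $u_2$ thus obeys $y''\le Cr^{-3}y$. The function $z=1+r^{-1/2}$ obeys the opposite inequality at large $r$, so $z^2(y/z)'$ is nonincreasing there. This quantity cannot become negative, as $y$ would then change sign. Hence $y/z$ is nondecreasing, which contradicts $y\to0$. $\square$

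\medskip
In this model, any amount of the attracted species therefore binds an arbitrarily large amount of the other one. Theorem 3 is not claimed for this system.

\section{Conclusion}

We have shown that the collapse-free GSs of the binary gas are minimizers of a nonnegative renormalized energy, and have found exactly when they exist. They are stable, and at $V_0>1/8$ they do not depend on how the potential is softened at the center. The miscible GS is unique and analytic in all parameters, which excludes the observable singularities proposed earlier. The immiscible gas has an infinite-order unbinding transition at $V_0=1/8$, and its GS loses spherical symmetry under strong attraction and strong imbalance.

All results refer to the mean-field equations, and are compatible with the metastability found in the many-body theory \cite{AM}. We have not proved uniqueness of time-dependent solutions. Theorem 2 covers every weak solution that conserves the norms and does not increase the energy. Condition (\ref{Lam}) is sufficient for symmetry breaking. Whether it is also necessary at large $V_0$, and how large $V_0$ must be, remain open.

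\end{document}
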